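\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,esint,enumerate,bm}
\usepackage[T1]{fontenc}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage[colorlinks,citecolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\theoremstyle{definition}
\newtheorem{rems}[theor]{Remarks}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\Pm}{\mathbb P}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Ec}{\mathcal E}
\newcommand{\ab}{\bm{\bar a}}
\newcommand{\one}{\mathds1}
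\newcommand{\cvf}{\rightharpoonup}
\newcommand{\loc}{{\operatorname{loc}}}
\newcommand{\Ld}{\operatorname{L}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

\title[2D Euler in porous media: generic data and random media]
{Homogenization of the 2D Euler system in porous media:\\ generic data and random media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the 2D Euler equations outside small impermeable inclusions that occupy a positive volume fraction. Duerinckx and Gloria proved homogenization in periodic media under a condition on the unknown limit flow, and reduced the random case to an open ergodicity question. We obtain two results that assume nothing on the limit. In periodic media, and in fact in all stationary ergodic media, homogenization holds for generic well-prepared data, globally in time and with strong convergence of the vorticity. In random media with finite range of dependence, and in stabilizing Poisson models, the ergodicity question has a positive answer, so that homogenization holds for all weakly convergent data. The latter conclusion fails in every smooth periodic medium. The proofs use a relative enstrophy estimate, a transversality property of the Euler flow, and a coupling that slides one half of the random medium along the other.
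\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We study the large-scale motion of a perfect planar fluid through a porous medium. The velocity is recovered from the vorticity by an elliptic problem, whose homogenization is classical. The difficulty is in the transport of the vorticity. For certain \emph{resonant} directions of the macroscopic velocity, neighboring microscopic streamlines are traveled at different mean speeds, and oscillations of the vorticity then produce an additional macroscopic flux. Since the velocity is itself an unknown, nothing obviously prevents it from locking onto such a direction. We rule out this flux in two situations:
\begin{enumerate}[\quad(1)]
\item periodic or general ergodic media, for generic well-prepared data;
\item random media with short-range dependence, for arbitrary data.
\end{enumerate}

\subsection{Homogenization for generic data}
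Let $\Ic=\bigcup_nI_n$ be a stationary ergodic random subset of $\R^2$, with law $\Pm$ on the space $\Omega$ of configurations. We always assume that, for some deterministic $\rho>0$:
\begin{enumerate}[---]
\item \emph{Regularity:} each $I_n$ is a simply connected domain of diameter at most $1/\rho$, with interior and exterior tangent balls of radius $\rho$ at every boundary point.
\item \emph{Hardcore condition:} distinct inclusions are at distance at least $\rho$.
\end{enumerate}
Simple connectivity excludes enclosed pockets of fluid, so the fluid domain $\Oc:=\R^2\setminus\overline\Ic$ is connected. Its volume fraction is $\sigma:=\Pm[0\in\Oc]>0$. A $\Z^2$-periodic medium fits this setting after a uniform random shift, and the almost sure statements below then hold for every shift.

A function $v\in H^1_\loc$ is called \emph{$\Ic$-admissible} if $\nabla v=0$ in $\Ic$. Set $\Ic_\e:=\e\Ic$, $\Oc_\e:=\e\Oc$, and $\nabla^\bot:=(-\partial_2,\partial_1)$. We consider the Euler equations in $\Oc_\e$ with force $f_\e$, impermeable boundaries, and zero circulation around each inclusion. Extending the velocity $u_\e$, the vorticity $w_\e$, and $g_\e:=\curl f_\e$ by zero in $\Ic_\e$, they read
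\begin{equation}\label{eq:euler}
\left\{\begin{array}{ll}
\partial_tw_\e+\Div(w_\e u_\e)=g_\e,\quad w_\e|_{t=0}=w_\e^\circ,&\text{in $\R^2$},\\[1mm]
u_\e=\nabla^\bot s_\e,&\text{with $s_\e$ $\Ic_\e$-admissible},\\[1mm]
\int\nabla s_\e\cdot\nabla\phi=-\int w_\e\phi,&\text{for all $\Ic_\e$-admissible $\phi\in H^1_c(\R^2)$}.
\end{array}\right.
\end{equation}
We only consider families of weak solutions such that, for all $T$,
\begin{equation}\label{eq:bounds}
\sup_\e\,\sup_{t\le T}\big(\|u_\e(t)\|_{\Ld^2}+\|w_\e(t)\|_{\Ld^1\cap\Ld^\infty}+\|g_\e(t)\|_{\Ld^1\cap\Ld^\infty}\big)<\infty.
\end{equation}
These are the usual a priori bounds; see \cite[Section~2]{DG} for their derivation from bounds on the data. We say that the data \emph{converge weakly} to $(w^\circ,g)$ if $w_\e^\circ\to w^\circ$ and $g_\e\to g$ as distributions. They are \emph{well-prepared} if moreover
\begin{equation}\label{eq:wp}
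w_\e^\circ-\tfrac1\sigma w^\circ\one_{\Oc_\e}\to0~~\text{in $\Ld^2(\R^2)$},\qquad
g_\e-\tfrac1\sigma g\one_{\Oc_\e}\to0~~\text{in $\Ld^1_\loc(\R_+;\Ld^2(\R^2))$}.
\end{equation}

An admissible function $v$ is \emph{$\Ic$-harmonic} in an open set $U$ if $\int\nabla v\cdot\nabla\phi=0$ for all admissible $\phi\in H^1_c(U)$. The harmonic coordinates $\Phi=(\Phi_1,\Phi_2)$ are the $\Ic$-harmonic functions on $\R^2$ such that $\Phi(0)=0$ and $\nabla\Phi_i$ is stationary and square-integrable with mean $e_i$; see \cite[Section~8.6]{JKO}. Set $\Phi_e:=e\cdot\Phi$ and $\ab_{ij}:=\E[\nabla\Phi_i\cdot\nabla\Phi_j]$. The homogenized system identified in \cite{DG} is
\begin{equation}\label{eq:hom}
\partial_tw+\tfrac1\sigma\Div(wu)=g,\qquad u=\nabla^\bot s,\qquad\Div(\ab\nabla s)=w,\qquad w|_{t=0}=w^\circ.
\end{equation}
A linear change of variables turns it into the standard Euler system. Solutions with $w\in\Ld^\infty_\loc(\R_+;\Ld^1\cap\Ld^\infty)$ and $u\in\Ld^\infty_\loc(\R_+;\Ld^2)$ are thus unique \cite{Yud}. By \emph{strong homogenization} we mean that, for this solution,
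\begin{equation}\label{eq:strong}
w_\e-\tfrac1\sigma w\one_{\Oc_\e}\to0,\qquad u_\e-\partial_is\,(\nabla^\bot\Phi_i)(\tfrac\cdot\e)\to0,\qquad\text{in $\Ld^2_\loc(\R_+\times\R^2)$}.
\end{equation}

Early work on \eqref{eq:euler} concerned weakly nonlinear flows \cite{MP,LM}, and regimes in which the medium is either invisible or impenetrable \cite{BLM,LaM}. Hillairet, Lacave, and Wu \cite{HLW} computed the effect of a dilute medium on a vorticity that stays away from it. The closest result to ours, and the only one we know at fixed volume fraction, is due to Duerinckx and Gloria \cite{DG}. It is conditional in both the periodic and the random setting:
\begin{enumerate}[---]
\item For periodic media, \cite[Theorem~1.1]{DG} concerns those weak limit points that are not, on any open set of space-time, a shear flow with rational direction. How to trade this for a hypothesis on the data is left open there.
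\item For random media, the result of \cite[Section~1.3]{DG} assumes a positive answer to an ergodicity question, which we recall in Section~\ref{sec:intro-rand}.
\end{enumerate}

Our first theorem provides a hypothesis on the data and shows that it is generic. We identify a random variable $Y$ with the stationary field $x\mapsto Y(\Ic-x)$. For $e\in\R^2$, let
\[\Mc_e:=\big\{\mu\in\Ld^2(\Omega)\,:\,\mu=0\text{ in $\Ic$ and }\Div(\mu\nabla^\bot\Phi_e)=0\text{ in $\R^2$, almost surely}\big\},\]
and define the set of \emph{resonant directions} as $\Rc:=\{e\in\Sp^1:\Mc_e\ne\R\one_\Oc\}$. We shall see that $\Rc$ is always countable, and that it contains only rational directions in the periodic case.

Let $\Dc_0$ and $\mathcal S_0$ be the spaces of functions with zero integral in $C^\infty_c(\R^2)$ and in the Schwartz class, and set
\[\Hc:=\Ld^2\cap\dot H^{-1}(\R^2),\qquad\mathcal Y_M:=\{w\in\Hc:\|w\|_{\Ld^1\cap\Ld^\infty}\le M\}.\]
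The set $\mathcal Y_M$ is complete for the distance of $\Hc$. Given a smooth solution of \eqref{eq:hom} whose vorticity has compact support in $[0,T]\times\R^2$, define
\[\Lambda(t,x,e):=\big(e\cdot u,\ \nabla_{t,x}(e\cdot u)\big)(t,x)\in\R^4,\qquad e\in\Sp^1.\]
This is a map between four-dimensional manifolds. We call the datum $w^\circ$ \emph{$T$-transversal} if, at every zero $(t,x,e)$ of $\Lambda$ with $0\le t\le T$ and $(t,x)\in\supp w$, the differential of $\Lambda$ is invertible and $e\notin\Rc$.

\begin{theor}[Homogenization for generic data]\label{th:gen}
Let $\Ic$ be periodic, or more generally stationary and ergodic. Fix $g\in C^\infty(\R\times\R^2)$ with $\int g(t,\cdot)=0$ and with compact support on bounded time intervals, for instance $g=0$. There is a deterministic $G_\delta$ set $\mathcal G\subset\Hc$, whose intersections with $\mathcal S_0$ and with each $\mathcal Y_M$ are dense in these spaces, such that the following holds almost surely for all families of solutions of \eqref{eq:euler}--\eqref{eq:bounds} with well-prepared data \eqref{eq:wp}.
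\begin{enumerate}[(i)]
\item If $w^\circ\in\Dc_0$ is $T$-transversal, then strong homogenization \eqref{eq:strong} holds on $[0,T]$.
\item If $w^\circ\in\mathcal G$, then strong homogenization \eqref{eq:strong} holds on $\R_+$.
\end{enumerate}
\end{theor}

In periodic media, some restriction on the data cannot be avoided.

\begin{theor}[Failure for oscillating data]\label{th:counter}
Let $\Ic$ be nonempty and $\Z^2$-periodic, with smooth boundary. There are steady solutions of \eqref{eq:euler}--\eqref{eq:bounds} with weakly convergent data, driven by forces $f_\e$ that are bounded in $\Ld^2$ and normal to $\partial\Ic_\e$, whose weak limit $(w,u)$ is smooth and does not solve \eqref{eq:hom}. They can be chosen so that, for every rational direction $e$, the function $e\cdot u$ vanishes identically on no nonempty open set.
\end{theor}

\begin{rems}$ $
\begin{enumerate}[(a)]
\item \emph{Conditions on limit points:}\\
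By Proposition~\ref{prop:defect}, in any ergodic medium and for weakly convergent data, a limit point solves \eqref{eq:hom} as soon as $\{u\ne0,\ u^\bot/|u|\in\Rc\}$ is Lebesgue-null. A null-set property of this kind is what the proof of \cite[Theorem~1.1]{DG} uses. The statement given there only excludes open sets, and the last sentence of Theorem~\ref{th:counter} shows that it has to be read in the null-set form.
\item \emph{Well-prepared data:}\\
Condition \eqref{eq:wp} only says that the data do not oscillate inside the fluid, and no rate is required. For $w^\circ\in\Dc_0$ one may take $w_\e^\circ=\frac1\sigma(w^\circ-c_\e\psi)\one_{\Oc_\e}$, where $\psi$ is a bump function and $c_\e\to0$ restores the zero integral.
\item \emph{Method:}\\
Since $\Rc$ is countable, the direction of $u$ has zero space-time gradient almost everywhere on the resonant set. This yields a weak-strong estimate around transversal solutions, with a singular Gr\"onwall factor that we treat as in Nagumo's uniqueness criterion. The passage from weak-strong stability to a residual set of data is a known device for the Euler equations; see \cite[Chapter~4]{Lions} and \cite{Gal}.
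\end{enumerate}
\end{rems}

\subsection{Random setting}\label{sec:intro-rand}
Question~1.1 of \cite{DG} asks whether $\Rc$ is empty for mixing media. It is shown there that this holds if the corrector $\Phi(x)-x$ is bounded in $\Ld^2(\Omega)$, which typically fails in two dimensions. No statistical assumption was known to give a positive answer. We show that each of the following does.
\begin{enumerate}[(H1)]
\item \emph{Finite range of dependence:} for some $\ell$, the restrictions of $\Ic$ to any two sets at distance more than $\ell$ are independent.
\item \emph{Stabilizing Poisson model:} $\Ic$ is a measurable translation-equivariant function of a stationary marked Poisson process on $\R^2$, with $\sigma$-finite mark measure. Outside an event of probability $O(r^{-k})$ for every $k$, the set $\Ic\cap B_1$ coincides with a function of the marked points in $B_r$.
\end{enumerate}
For instance, disks centered on Mat\'ern's hardcore processes of types I and II satisfy~(H1). Disks centered on the saturated random parking process satisfy~(H2), by \cite{SPY}.

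\begin{theor}[Unconditional stochastic homogenization]\label{th:rand}
Under \emph{(H1)} or \emph{(H2)}, we have $\Rc=\varnothing$. Almost surely, for all families of solutions of \eqref{eq:euler}--\eqref{eq:bounds} with weakly convergent data, $(w_\e,u_\e)$ converges weakly to the unique solution of \eqref{eq:hom}. If the data are well-prepared, strong homogenization \eqref{eq:strong} holds.
\end{theor}

An element of $\Mc_e$ is a function of $\Phi_e$. It thus attaches a label to each streamline, and this label can approximately be read from the medium near any point of the streamline. We cut the medium along a line parallel to $e$ and slide one half by $\tau e$, which preserves its law. The main point is that, on large scales, the cut does not deflect the streamlines: those of one half get connected to those of the other with an offset $\tau$. The labels are therefore $\tau$-periodic for every $\tau$, hence constant. We need no growth rate for the corrector.

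Two questions are not settled here. We do not know whether Theorem~\ref{th:gen} extends to all well-prepared data, nor whether mixing alone implies $\Rc=\varnothing$. The lake equations, also studied in \cite{DG}, are not considered.

\section{Homogenization up to a resonant flux}\label{sec:defect}
In this section we describe all limit points in a general ergodic medium. The approach is that of \cite[Section~2]{DG}, but we also keep track of the enstrophy. The following facts are proved in Section~\ref{sec:coord}.

\begin{prop}[Harmonic coordinates]\label{prop:coord}
There is $p>1$ with $\E[(\int_{B_1}|\nabla\Phi|^2)^p]<\infty$. Moreover, almost surely:
\begin{enumerate}[(i)]
\item $\Phi$ is locally Lipschitz and $\sup_{x\in B_R}|\Phi(x)-x|=o(R)$ as $R\uparrow\infty$.
\item For all $e\in\Sp^1$, we have $\nabla\Phi_e\ne0$ in $\Oc$. For $r$ outside the countable set $\Phi_e(\overline\Ic)$, the level set $\{\Phi_e=r\}$ is nonempty and connected.
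\item $\Jc:=\det\nabla\Phi$ is positive in $\Oc$, and $\int f(\Phi)\Jc=\int f$ for all $f\in\Ld^1(\R^2)$.
\end{enumerate}
\end{prop}

\subsection{The div-curl problem}\label{sec:tools}
We use three elementary consequences of the regularity and hardcore conditions.

\smallskip\noindent\emph{Cut-offs.} For $R\ge R_0(\rho)$, there is an admissible $0\le\chi\le1$, equal to $1$ in $B_{2R}$ and compactly supported in $B_{3R}$, with $|\nabla\chi|\lesssim1/R$. Hence, if $v$ is $\Ic$-harmonic in $B_{3R}$,
\begin{equation}\label{eq:cacc}
\int_{B_{2R}}|\nabla v|^2\lesssim R^{-2}\inf_c\int_{B_{3R}}|v-c|^2.
\end{equation}

\smallskip\noindent\emph{Local projection.} The sets $I_n^+:=I_n+B_{\rho/3}$ are disjoint. Let $E_nv\in H^1_0(I_n^+)$ equal $v-\fint_{I_n}v$ in $I_n$ and be harmonic in $I_n^+\setminus\overline{I_n}$, so that $\|E_nv\|_{H^1}\lesssim\|\nabla v\|_{\Ld^2(I_n)}$. Then $\Pi v:=v-\sum_nE_nv$ is admissible, and $\Pi v=v$ if $v$ is admissible.

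\smallskip\noindent\emph{Extended flux.} Let $v$ be admissible and $w\in\Ld^2_\loc$, and assume that $L(\phi):=\int\nabla v\cdot\nabla\phi+\int w\phi$ vanishes for admissible $\phi\in H^1_c$. Then $L(\phi)=\sum_nL(E_n\phi)$ for all $\phi\in H^1_c$, and the Riesz theorem gives $L(E_n\phi)=-\int_{I_n}\nabla h_n\cdot\nabla\phi$ for some $h_n$. The field $q:=\nabla v+\sum_n\one_{I_n}\nabla h_n$ satisfies
\[q=\nabla v~\text{ in $\Oc$},\qquad\Div q=w~\text{ in $\R^2$},\qquad\|q\|_{\Ld^2(I_n)}\lesssim\|\nabla v\|_{\Ld^2(I_n^+)}+\|w\|_{\Ld^2(I_n^+)}.\]
The extended flux $q_i$ of $\Phi_i$ is stationary, square-integrable, and divergence-free. Since $q_i\cdot\nabla\Phi_j=\nabla\Phi_i\cdot\nabla\Phi_j$, the ergodic theorem and the div-curl lemma give $\E[q_i]=\ab e_i$.

\begin{lem}\label{lem:hom}
The following holds almost surely. Let $v_\e$ be $\Ic_\e$-admissible, with $\int\nabla v_\e\cdot\nabla\phi=-\int w_\e\phi$ for all $\Ic_\e$-admissible $\phi\in H^1_c$. Assume that $\nabla v_\e$ is bounded in $\Ld^2$ and that $w_\e\cvf w$ in $\Ld^2$, with $w\in\Ld^1\cap\Ld^\infty$. Then $\nabla v_\e-\partial_iv\,\nabla\Phi_i(\frac\cdot\e)\to0$ in $\Ld^2_\loc$, where $\nabla v\in\Ld^2$ solves $\Div(\ab\nabla v)=w$.
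\end{lem}

\begin{proof}
This is the argument of Murat and Tartar. Along a subsequence, $\nabla v_\e\cvf\nabla v$, and the extended flux $q_\e$ of $v_\e$ has a weak limit $\bar q$ with $\Div\bar q=w$. By admissibility,
\[q_\e\cdot\nabla\Phi_i(\tfrac\cdot\e)=\nabla v_\e\cdot\nabla\Phi_i(\tfrac\cdot\e)=\nabla v_\e\cdot q_i(\tfrac\cdot\e),\qquad|\nabla v_\e|^2=q_\e\cdot\nabla v_\e.\]
The div-curl lemma yields $\bar q=\ab\nabla v$, which determines $\nabla v$. It also shows that the two quantities above converge as measures to $e_i\cdot\ab\nabla v$ and $\nabla v\cdot\ab\nabla v$. As $\nabla v$ is continuous, we conclude by expanding the square.
\end{proof}

\subsection{Resonant directions}
The representation of invariant densities as functions of $\Phi_e$ comes from \cite[Section~1.3]{DG}. Item~(ii) below is an analogue, in harmonic coordinates, of a theorem of Pugh and Shub \cite{PS}. We measure the strength of a resonance by
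\[\kappa(e):=\sup\big\{|\E[\mu\nabla\Phi_e]|\,:\,\mu\in\Mc_e,\ \E[\mu]=0,\ \E[\mu^2]\le1\big\},\qquad e\in\R^2.\]
This function is $1$-homogeneous, is bounded on $\Sp^1$, and vanishes on $\Sp^1\setminus\Rc$.

\begin{lem}\label{lem:res}$ $
\begin{enumerate}[(i)]
\item If $e\in\Rc$, there is a random function $m=m(\cdot\,;\Ic):\R\to\R$, bounded and Lipschitz with deterministic constants, and nonconstant with positive probability, such that
\begin{equation}\label{eq:label}
m(r;\Ic-x)=m(r+\Phi_e(x);\Ic).
\end{equation}
\item The set $\Rc$ is countable. In the periodic case, it contains only rational directions.
\item The function $\kappa$ is upper semicontinuous.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\mu\in\Mc_e\setminus\R\one_\Oc$. By Proposition~\ref{prop:coord}(ii), $\Oc$ is covered by countably many flow boxes of the smooth divergence-free field $\nabla^\bot\Phi_e$. In each box, $\mu$ is almost everywhere a function of $\Phi_e$. For almost every $r$, these functions agree at $r$ for any two boxes that overlap on $\{\Phi_e=r\}$. This level set being connected, we get $\mu=\mu_0(\Phi_e)$ in $\Oc$, with $\mu_0$ unique almost everywhere on $\R$. By uniqueness, $\mu_0$ obeys \eqref{eq:label}. So does $m:=\psi*\arctan\mu_0$, for any mollifier $\psi$. It is measurable in $\Ic$, since Proposition~\ref{prop:coord}(iii) gives
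\[m(r)=\int\psi(r-\Phi_e)\,\psi(\Phi_{e^\bot})\,(\arctan\mu)\,\Jc.\]
Suppose that $m$ is almost surely constant for each term of an approximate identity. Then $\mu_0$ is a translation-invariant random constant, hence deterministic, which is excluded.

(ii) Let $e,e'\in\Rc$ be non-parallel, with associated functions $m,m'$. By Proposition~\ref{prop:coord}(iii),
\[|\!\det(e,e')|\int m(\Phi_e)\,m'(\Phi_{e'})\,\psi(\tfrac{\Phi_e}R)\,\psi(\tfrac{\Phi_{e'}}R)\,\Jc=\Big(\int_\R m\,\psi(\tfrac\cdot R)\Big)\Big(\int_\R m'\,\psi(\tfrac\cdot R)\Big).\]
The same holds with $m$, $m'$, or both replaced by $1$. Divide by $R^2$ and use \eqref{eq:label}, Proposition~\ref{prop:coord}(i), and the ergodic theorem. We find $\E[\Jc]=1$ and
\[\E[m(0)m'(0)\Jc]=\E[m(0)\Jc]\,\E[m'(0)\Jc].\]
Moreover, $m(0)$ is not constant under $\Jc\,d\Pm$, since otherwise $m$ would be constant on the dense set $\Phi_e(\Oc)$. After centering, non-parallel resonant directions thus give nonzero orthogonal elements of the separable space $\Ld^2(\Jc\,d\Pm)$. This proves countability. In the periodic case, \eqref{eq:label} shows that $m$ has the periods $e\cdot\Z^2$, which are dense unless $e$ is rational.

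(iii) If $e_n\to e$, if $\mu_n\in\Mc_{e_n}$, and if $\mu_n\cvf\mu$ in $\Ld^2(\Omega)$, then $\mu_n\nabla\Phi_{e_n}\cvf\mu\nabla\Phi_e$ in $\Ld^1(\Omega)$. Hence $\mu\in\Mc_e$ and the expectations converge. Apply this to almost maximizers.
\end{proof}

\subsection{The vorticity transport equation}

\begin{prop}\label{prop:defect}
The following holds almost surely. Any sequence of solutions of \eqref{eq:euler}--\eqref{eq:bounds}, with $\e\downarrow0$ and weakly convergent data, has a subsequence along which, weakly in $\Ld^2_\loc$,
\[w_\e\cvf w,\qquad u_\e\cvf u=\nabla^\bot s,\qquad w_\e^2\cvf\tfrac1\sigma w^2+\beta,\qquad w_\e u_\e\cvf\tfrac1\sigma wu+F.\]
The second convergence in \eqref{eq:strong} holds, and the first one holds if $\beta=0$. We have
\begin{equation}\label{eq:relax}
\left\{\begin{array}{l}
\partial_tw+\Div(\frac1\sigma wu+F)=g,\qquad\Div(\ab\nabla s)=w,\qquad w|_{t=0}=w^\circ,\\[1mm]
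\beta\ge0,\qquad|F|\le\kappa(\nabla s)\sqrt\beta.
\end{array}\right.
\end{equation}
If the data are well-prepared, then for almost all $t$,
\begin{equation}\label{eq:enst}
\int(w^2+\sigma\beta)(t)\le\int(w^\circ)^2+2\int_0^t\!\!\int gw.
\end{equation}
\end{prop}

\begin{proof}
Since $\partial_tw_\e$ is bounded in $\Ld^\infty_\loc(\R_+;H^{-1})$, we may assume $w_\e(t)\cvf w(t)$ in $\Ld^2$ for all $t$. Lemma~\ref{lem:hom} and dominated convergence in time give the elliptic equation and the second convergence in \eqref{eq:strong}. After a further extraction, $\beta$ and $F$ are defined and the transport equation passes to the limit.

We next use two-scale compactness in the form of \cite{ZP}. Let $\{\Theta_k\}_k$ enumerate the convolutions $\phi*\one_A$, where $\phi$ runs over a countable dense subset of $C^\infty_c(\R^2)$ and $A$ over a countable algebra generating the $\sigma$-algebra of $\Omega$. Let $\mathcal V$ be the $\mathbb Q$-span of the variables $\one_A$, $\one_A\one_\Ic$, $\partial_j\Phi_i$, and $\nabla^\bot\Phi_i\cdot\nabla\Theta_k$. It is countable and dense in $\Ld^2(\Omega)$. We work on the almost sure event where $Y^2(\frac\cdot\e)\cvf\E[Y^2]$ for all $Y\in\mathcal V$.

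Extract so that $w_\e Y(\frac\cdot\e)$ has a weak limit $L_Y$ for every $Y\in\mathcal V$. The Cauchy--Schwarz inequality gives $L_Y^2\le(\frac1\sigma w^2+\beta)\E[Y^2]$ almost everywhere. For almost all $(t,x)$, there is thus $W=W(t,x)\in\Ld^2(\Omega)$ with
\[L_Y=\E[WY],\qquad\E[W^2]\le\tfrac1\sigma w^2+\beta,\qquad\E[W]=w,\qquad W\one_\Ic=0.\]
Testing \eqref{eq:euler} with $\e\Psi(t,x)\Theta_k(\frac x\e)$, where $\Psi\in C^\infty_c$, and using the strong description of $u_\e$, we get $\E[W\partial_is\,\nabla^\bot\Phi_i\cdot\nabla\Theta_k]=0$ for all $k$. This means that $W\in\Mc_{\nabla s}$. Therefore $\mu:=W-\frac1\sigma w\one_\Oc$ belongs to $\Mc_{\nabla s}$, has mean zero, and satisfies $\E[\mu^2]=\E[W^2]-\frac1\sigma w^2\le\beta$.

The weak limit of $w_\e u_\e$ is $\partial_is\,\E[W\nabla^\bot\Phi_i]$. Hence $F=\partial_is\,\E[\mu\nabla^\bot\Phi_i]$, and \eqref{eq:relax} follows. Expanding the square also gives $(w_\e-\frac1\sigma w\one_{\Oc_\e})^2\cvf\beta$.

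Finally, fix $\e$. By $H^2$ regularity up to the $C^{1,1}$ boundary, the divergence-free field $u_\e$ is in $\Ld^\infty_\loc(\R_+;BV_\loc)$. Bounded solutions of the associated transport equation are renormalized \cite{Amb}, so that $\int w_\e(t)^2=\int(w_\e^\circ)^2+2\int_0^t\!\int g_\e w_\e$. Under \eqref{eq:wp}, this gives \eqref{eq:enst} in the limit.
\end{proof}

\section{Homogenization for generic data}
Here we prove Theorem~\ref{th:gen}, with $g$ fixed as in its statement. A \emph{relaxed solution} on $[0,T]$, with datum $w^\circ\in\Hc$ and bound $M$, is a triple $(w,F,\beta)$ that satisfies \eqref{eq:relax} and \eqref{eq:enst}, with $u=\nabla^\bot s\in\Ld^\infty(0,T;\Ld^2)$ and $\|w(t)\|_{\Ld^1\cap\Ld^\infty}\le M$. In particular, $\|u\|_{\Ld^\infty}\lesssim M$.

\subsection{Weak-strong stability}

\begin{prop}\label{prop:stab}
Let $\bar w^\circ\in\Dc_0$ be $T$-transversal, and let $(\bar w,\bar u)$ be the corresponding solution of \eqref{eq:hom}. For a relaxed solution on $[0,T]$, set
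\[\Ec(t):=\int\Big(|u-\bar u|^2+|w-\bar w|^2+\sigma\beta\Big)(t).\]
Along any sequence of relaxed solutions with a common bound $M$ and with data tending to $\bar w^\circ$ in $\Hc$, we have $\Ec\to0$ in $\Ld^\infty(0,T)$.
\end{prop}

\begin{proof}
Constants may depend on the law of $\Ic$ and on $\bar w,T,M$. Let $\tilde w:=w-\bar w$ and $\tilde u:=u-\bar u$, let $K$ be the support of $\bar w$ intersected with $[0,T]\times\R^2$, and let $K_t$ be its time slices.

\step1 Relative enstrophy inequality.\\
We have $\partial_t\tilde w=-\Div(\frac1\sigma\tilde wu+\frac1\sigma\bar w\tilde u+F)$ and $|F|\le C\sqrt\beta$. Plancherel's theorem then gives
\begin{equation}\label{eq:H1}
\|\tilde u(t)\|_{\Ld^2}+\|\nabla_{t,x}\tilde u(t)\|_{\Ld^2}\le C\sqrt{\Ec(t)}.
\end{equation}
In particular, $\frac d{dt}\|\tilde u\|_{\Ld^2}^2\le C\Ec$. Now test \eqref{eq:relax} with $\bar w$, and combine the result with \eqref{eq:enst} and with the enstrophy balance of $\bar w$. The terms involving $g$ cancel. Since $\int\bar w\tilde u\cdot\nabla\bar w=0$, we find
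\[\int(\tilde w^2+\sigma\beta)(t)\le\int\tilde w(0)^2-2\int_0^t\!\!\int\big(\tfrac1\sigma\tilde w\tilde u+F\big)\cdot\nabla\bar w.\]
Therefore,
\begin{equation}\label{eq:rel}
\Ec(t)\le C\|w^\circ-\bar w^\circ\|_\Hc^2+C\int_0^t\Big(\Ec(t')+\int_{K_{t'}}|F(t')|\Big)dt'.
\end{equation}

\step2 Estimate of the resonant flux.\\
Let $\Lambda$ be associated with $\bar u$. By transversality, it has finitely many zeros $(t_k,x_k,e^k)$ in $K\times\Sp^1$. Set $d(t):=\min_k|t-t_k|$, or $d:=1$ if there is none. Near the $k$th zero, we have $|\Lambda(t,x,e)|\ge c|t-t_k|$. Also, $\kappa(e)\to0$ as $e\to e^k$, by Lemma~\ref{lem:res}(iii) and because $e^k\notin\Rc$. Away from the zeros, $|\Lambda|$ is bounded below. For every $\eta>0$, we thus have
\begin{equation}\label{eq:kappa}
\kappa(e)\le\Big(C_\eta+\frac\eta{d(t)}\Big)|\Lambda(t,x,e)|\qquad\text{on $K\times\Sp^1$, wherever $d(t)>0$}.
\end{equation}
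The flux $F$ vanishes outside the sets $N_e:=\{\nabla s\ne0,\ \nabla s/|\nabla s|=e\}$ with $e\in\Rc$. These sets are disjoint and countably many. On $N_e$ we have $e\cdot u=0$. As $u\in H^1((0,T)\times\R^2)$ by \eqref{eq:H1}, we also have $\nabla_{t,x}(e\cdot u)=0$ almost everywhere on $N_e$. Hence
\[|\Lambda(t,x,e)|\le|\tilde u(t,x)|+|\nabla_{t,x}\tilde u(t,x)|\qquad\text{almost everywhere on $N_e$}.\]
Together with \eqref{eq:relax}, \eqref{eq:H1}, and \eqref{eq:kappa}, this yields $\int_{K_t}|F|\le C(C_\eta+\eta/d(t))\Ec(t)$, with $C$ independent of $\eta$. We also have the trivial bound $\int_{K_t}|F|\le C\sqrt{\Ec(t)}$, which shows by Gr\"onwall's inequality that $\Ec$ is bounded along the sequence. For $\eta$ small enough, \eqref{eq:rel} becomes
\begin{equation}\label{eq:nagumo}
\Ec(t)\le o(1)+\int_0^t\min\Big\{C\sqrt\Ec,\ \Big(C+\frac1d\Big)\Ec\Big\}.
\end{equation}

\step3 Conclusion.\\
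Let $\Ec_*$ be the pointwise upper limit of $\Ec$ along the sequence, and let $Z(t)$ be the integral in \eqref{eq:nagumo} with $\Ec_*$ in place of $\Ec$. Fatou's lemma gives $\Ec_*\le Z$ almost everywhere. So $Z$ is Lipschitz and nondecreasing, with
\[Z(0)=0,\qquad Z'\le C\sqrt Z,\qquad Z'\le(C+1/d)Z.\]
Suppose that $t_*:=\max\{t:Z(t)=0\}<T$. The first inequality gives $Z(t)\le C(t-t_*)^2$. For $t>t_*$ close to $t_*$, we have $d(t)\ge t-t_*$, so the second one shows that $\exp(-Ct)Z(t)/(t-t_*)$ is nonincreasing. This positive function tends to $0$ as $t\downarrow t_*$, which is impossible. Hence $Z=0$, and \eqref{eq:nagumo} gives the claim by dominated convergence.
\end{proof}

\subsection{Density of transversal data}
We use the parametric transversality theorem \cite[Section~2.3]{GP}: if a smooth map $P\times X\to\R^k$ is a submersion and $Z\subset\R^k$ is a submanifold, then for almost every $p\in P$ its restriction to $\{p\}\times X$ is transverse to $Z$. In particular, this restriction avoids $Z$ if $\dim X<\operatorname{codim}Z$.

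\begin{prop}\label{prop:dense}
For all $T>0$, every $w^\circ\in\Dc_0$ is a limit in $\mathcal S_0$ of $T$-transversal elements of $\Dc_0$.
\end{prop}

\begin{proof}
After a linear change of the space variables and a rescaling of time, \eqref{eq:hom} is the standard Euler system. Up to a fixed invertible linear map, $\Lambda$ then equals $(\partial_vs,\nabla_{t,x}\partial_vs)$, where $v=v(e)\ne0$ is linear in $e$.

By the classical theory \cite{MB}, data in $\Dc_0$ give global smooth solutions with $w(t)\in\Dc_0$, which depend smoothly on the datum in finite-dimensional families. Variations solve
\[\partial_t\dot w+u\cdot\nabla\dot w=-\dot u\cdot\nabla w,\qquad\dot u=\nabla^\bot\dot s,\qquad\triangle\dot s=\dot w.\]
This equation can be solved backward in $\Dc_0$, so we may prescribe $\dot w(t_0)\in\Dc_0$ at any time $t_0\in[0,T]$. Moreover, if $w$ is supported in $B_R$ on $[0,T]$ and $\dot w(t_0)$ in $B_{R+1}$, then $\dot w(0)$ is supported in $B_{R_1}$, where $R_1:=R+1+T\|u\|_{\Ld^\infty}$.

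\step1 Proof that, after an arbitrarily small perturbation of $w^\circ$,
\begin{equation}\label{eq:mom}
4a_1(t)a_3(t)\ne3a_2(t)^2\quad\text{on $[0,T]$},\qquad\text{where }a_n(t):=\int(x_1+ix_2)^nw(t,x)\,dx.
\end{equation}
The constant $1$ and the real and imaginary parts of $z,z^2,z^3$ are linearly independent. For each $t_0$, the map $\dot w(0)\mapsto(\dot a_1,\dot a_2,\dot a_3)(t_0)\in\mathbb C^3$ is therefore onto. By compactness, there is a finite-dimensional space $P\subset\Dc_0$ such that, for the data $w^\circ+p$ with $p\in P$, the map $(p,t)\mapsto(a_1,a_2,a_3)$ is a submersion near $\{0\}\times[0,T]$. The cone $\{4a_1a_3=3a_2^2\}$ is the union of a point and of a submanifold of real codimension two. It is thus avoided for almost every small $p$. From now on we assume \eqref{eq:mom}, and we define $R,R_1$ for this new solution.

\step2 Proof that, for all $t_0\in[0,T]$, $x_0\in\R^2$, and $v\ne0$, the map
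\[\dot w(0)\mapsto(\partial_v\dot s,\nabla\partial_v\dot s,\partial_t\partial_v\dot s)(t_0,x_0)\]
sends $\Dc_0\cap C^\infty_c(B_{R_1})$ onto $\R^4$.\\
Let $(\alpha_0,\alpha,\alpha_3)\in\R\times\R^2\times\R$ annihilate the range. Choose an open disk $U$ whose closure lies in $B_{R+1}\setminus(\overline{B_R}\cup\{x_0\})$, and set $k(y):=\frac{v\cdot(x_0-y)}{2\pi|x_0-y|^2}$, so that $\partial_v\dot s(x_0)=\int k\dot w$.

First take $\dot s(t_0)=\phi\in C^\infty_c(U)$. The first three components vanish and $\dot u\cdot\nabla w=0$ at time $t_0$, so that
\[0=\alpha_3\int k\,\partial_t\dot w=\alpha_3\int(u\cdot\nabla k)\,\triangle\phi.\]
If $\alpha_3\ne0$, then $u\cdot\nabla k$ is harmonic in $U$. In complex notation, with $z_0$ the affix of $x_0$, we have for $|z|>R$ and $z\ne z_0$,
\[\partial_1k-i\partial_2k=A(z):=\frac c{(z-z_0)^2},\quad c\ne0,\qquad u_1-iu_2=H(z):=\frac1{2\pi i}\sum_{n\ge1}\frac{a_n(t_0)}{z^{n+1}}.\]
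Now $\triangle(u\cdot\nabla k)=\triangle\operatorname{Re}(A\overline H)=4\operatorname{Re}(A'\overline{H'})$. The holomorphic function $H'/A'$ is thus purely imaginary in $U$, hence constant. By analytic continuation and decay at infinity, $H$ is a multiple of $A$. This means $a_n=na_1z_0^{n-1}$ for all $n$, which contradicts \eqref{eq:mom}. So $\alpha_3=0$.

Next take an arbitrary $\dot w(t_0)\in\Dc_0$ supported in $U$. We find that $\alpha_0k-\alpha\cdot\nabla k$ is constant in $U$, hence in $\R^2\setminus\{x_0\}$. Its two terms are homogeneous about $x_0$, of degrees $-1$ and $-2$, so both vanish. This forces $\alpha_0=0$ and $\alpha=0$.

\step3 Conclusion.\\
Let $R_2:=R_1+T(\|u\|_{\Ld^\infty}+1)$. By Step~2 and compactness, there is a finite-dimensional space $P\subset\Dc_0\cap C^\infty_c(B_{R_1})$ such that, for small $p\in P$, the map $\Lambda_p$ associated with $w^\circ+p$ has a surjective differential in $p$ on a neighborhood of $[0,T]\times\overline{B_{R_2}}\times\Sp^1$. For small $p$, the vorticity stays supported in $\overline{B_{R_2}}$ up to time $T$.

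For almost every small $p$, the origin is a regular value of $\Lambda_p$ on this neighborhood. For fixed $e$ and almost every small $p$, the map $\Lambda_p(\cdot,\cdot,e)$ has no zero there, since its domain is three-dimensional. As $\Rc$ is countable, $w^\circ+p$ is $T$-transversal for almost every small $p$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem~\ref{th:gen}]
By Proposition~\ref{prop:defect}, every limit point is a relaxed solution on each bounded time interval. It suffices to show $\beta=0$. Indeed, we then have $F=0$, so the limit is the unique solution of \eqref{eq:hom} and \eqref{eq:strong} holds for the whole family. For~(i), apply Proposition~\ref{prop:stab} to a constant sequence.

For~(ii), let $T,M,k$ be positive integers. By Proposition~\ref{prop:stab}, each $T$-transversal datum has an open neighborhood in $\Hc$ such that all relaxed solutions on $[0,T]$, with bound $M$ and datum in this neighborhood, satisfy $\int_0^T\!\int\beta\le1/k$. Let $\mathcal G_{T,M,k}$ be the union of these neighborhoods, and set $\mathcal G:=\bigcap_{T,M,k}\mathcal G_{T,M,k}$. Relaxed solutions with datum in $\mathcal G$ have $\beta=0$.

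The space $\Dc_0$ is dense in $\mathcal S_0$. Its elements with $\|w\|_{\Ld^1\cap\Ld^\infty}<M'$ are also dense in $\mathcal Y_{M'}$, for any $M'>0$. To see this, write $w\in\mathcal Y_{M'}$ as $\curl b$ with $b\in\Ld^2\cap\Ld^\infty$. For a standard cut-off $\chi$, we have $\curl(\chi(\frac\cdot R)b)\to w$ in $\Hc\cap\Ld^1\cap\Ld^\infty$, and it remains to mollify and multiply by a constant slightly below $1$. By Proposition~\ref{prop:dense}, each $\mathcal G_{T,M,k}$ therefore meets $\mathcal S_0$ and $\mathcal Y_{M'}$ in dense open subsets. Baire's theorem ends the proof.
\end{proof}

\section{A counterexample in periodic media}
For linear transport with a rational rotation number, it is known that a continuum of effective speeds can appear \cite{E,HX,Tassa}. We realize this effect in the Euler system. All averages in this section are taken over the periodicity cell.

\begin{proof}[Proof of Theorem~\ref{th:counter}]
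We construct the stream function and then read off the force.

\step1 There is a smooth $1$-periodic function $\mu_0$ with $\int_0^1\mu_0=1$ such that the periodic function $\mu:=\mu_0(\Phi_2)$ has zero average over $\Oc$.\\
Otherwise, the image under $\Phi_2$ mod $1$ of the Lebesgue measure on $\Oc/\Z^2$ would be a multiple of the Lebesgue measure. Now $\partial_\nu\Phi_2$ has zero integral on $\partial I_n$, so it vanishes at some $x_0\in\partial I_n$. Let $a$ be the arclength from $x_0$ and $b$ the distance to $I_n$. Near $x_0$, we have $|\Phi_2-\Phi_2(x_0)|\lesssim b(|a|+b)$. The set $\{|\Phi_2-\Phi_2(x_0)|<\delta\}$ thus contains a fluid area $\gtrsim\delta\log\frac1\delta$ near $x_0$, a contradiction.

\step2 Construction for smooth profiles.\\
Let $s$ be a Schwartz function and let $\zeta\in C^\infty_c(\R^2)$, with $s=x_2$ near $\supp\zeta$. Set $u:=\nabla^\bot s$ and $w:=\Div(\ab\nabla s)$. For $f$ smooth and periodic on $\overline\Oc$, with average $\langle f\rangle$ over $\Oc$, the Lax--Milgram theorem provides a periodic admissible function $\chi[f]$, smooth on $\overline\Oc$, with $\triangle\chi[f]=f-\langle f\rangle$ in $\Oc$ and zero flux through each $\partial I_n$. Let $(A_\alpha,\chi_\alpha)$ run over the pairs $(\partial_{ij}s,\chi[-\nabla\Phi_i\cdot\nabla\Phi_j])$ and $(\zeta,\chi[\mu])$. With $y:=x/\e$ and $X:=\e\Phi(y)$, define
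\[s_\e(x):=s(X)+\e^2\sum_\alpha A_\alpha(X)\chi_\alpha(y)+\e^3\sum_{\alpha,i}\partial_iA_\alpha(X)\,\chi[-2\nabla\Phi_i\cdot\nabla\chi_\alpha](y).\]
This function is admissible. It has zero flux through each $\e\partial I_n$, because $\Phi$ and the functions $\chi[\cdot]$ are constant on $\partial I_n$ and have zero flux. In $\Oc_\e$, set
\[u_\e:=\nabla^\bot s_\e,\qquad w_\e:=\triangle s_\e,\qquad f_\e:=w_\e u_\e^\bot,\qquad g_\e:=\curl f_\e=u_\e\cdot\nabla w_\e.\]
This is a steady Euler flow with pressure $-\frac12|u_\e|^2$, and $f_\e$ is normal to the boundary.

Write $O(\e^k)$ for finite sums of terms $\e^lB(X)b(y)$, with $l\ge k$, $B$ Schwartz, and $b$ smooth and periodic on $\overline\Oc$. Since $\langle\nabla\Phi_i\cdot\nabla\Phi_j\rangle=\ab_{ij}/\sigma$ and $\langle\nabla\Phi_i\cdot\nabla\chi_\alpha\rangle=0$, the chain rule gives in $\Oc_\e$
\begin{align*}
w_\e&=\tfrac1\sigma w(X)+\zeta(X)\mu(y)+O(\e^2),\\
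u_\e&=\partial_is(X)\nabla^\bot\Phi_i(y)+\e\textstyle\sum_\alpha A_\alpha(X)\nabla^\bot\chi_\alpha(y)+O(\e^2).
\end{align*}
On $\supp\zeta$, we have $\nabla s=e_2$ and $\nabla^2s=0$. As $\nabla^\bot\Phi_2\cdot\nabla\mu=0$, the term of order $1/\e$ in $g_\e$ vanishes, and
\begin{equation}\label{eq:geps}
g_\e=\tfrac1\sigma(u\cdot\nabla w)(X)\Jc(y)-\partial_1\zeta(X)(\mu\Jc)(y)+\zeta(X)^2(\nabla^\bot\chi[\mu]\cdot\nabla\mu)(y)+O(\e).
\end{equation}
The three periodic factors vanish in $\Ic$. The first two have cell average $1$, by Proposition~\ref{prop:coord}(iii). The third is a Jacobian of periodic functions, so it has average $0$. Therefore,
\begin{equation}\label{eq:limits}
w_\e\cvf w,\qquad u_\e\cvf u,\qquad g_\e\cvf g:=\tfrac1\sigma\Div(wu)-\partial_1\zeta.
\end{equation}
So \eqref{eq:hom} fails as soon as $\zeta\ne0$.

\step3 Removal of the open shear region.\\
Let $C\subset\R$ be compact and nowhere dense, with positive measure, and let $N:=[-1,1]\times C$. Consider the complete affine space of Schwartz functions $s$ such that $s-x_2$ vanishes to infinite order on $N$. For a disk $U$ and a direction $e$, the condition that $e\cdot\nabla^\bot s=0$ in $U$ defines a closed subset with empty interior, since $s$ can be freely modified in $U\setminus N$. By Baire's theorem, some $s$ violates this condition for all rational disks and all rational directions.

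Cutting off $s-x_2$ at distance of order $1/k$ from $N$, we obtain $s^k\to s$ in the Schwartz class, with $s^k=x_2$ on $N+B_{2/k}$. Fix a nonzero $\zeta_1\in C^\infty_c(-1,1)$. Let $\zeta^k(x):=\zeta_1(x_1)\zeta_2^k(x_2)$, where $\zeta_2^k$ is a mollification of $\one_C$ at scale $1/k$, and apply Step~2 to $(s^k,\zeta^k)$. The leading terms of $u_\e$, $w_\e$, and \eqref{eq:geps} do not involve $\partial_2\zeta^k$, so they are bounded in $\Ld^1\cap\Ld^\infty$ uniformly in $k$. If $k=k(\e)\uparrow\infty$ slowly enough, then \eqref{eq:bounds} holds, $f_\e$ is bounded in $\Ld^2$, and \eqref{eq:limits} holds with $\zeta=\zeta_1(x_1)\one_C(x_2)$. Again $\partial_1\zeta\ne0$.
\end{proof}

\section{Absence of resonances in random media}
We now prove Theorem~\ref{th:rand}. Assumptions (H1) and (H2) are preserved by rotations, so it is enough to show $e_1\notin\Rc$. We fix $\tau\in(0,1)$ and set $\Ic^-:=\Ic$, $\Ic^+:=\Ic-\tau e_1$, and $Q_R:=(-R,R)^2$. A field is \emph{horizontally stationary} if it is covariant under the translations along $e_1$.

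\subsection{Sliding half of the medium}
The next lemma is the only place where (H1) or (H2) is used.

\begin{lem}\label{lem:coupling}
There is a coupling $(\Ic,\Ic')$ of two media with law $\Pm$, invariant and ergodic under horizontal translations, such that for all $r,k$,
\begin{equation}\label{eq:coupling}
\Pm\big[\Ic'\cap B_r(x)\ne\Ic^\pm\cap B_r(x)\big]\le C_{r,k}(1+|x_2|)^{-k}\qquad\text{if $\pm x_2>0$}.
\end{equation}
In particular, for all $Y\in\Ld^1(\Omega)$,
\begin{equation}\label{eq:local}
\E\big|Y(\Ic'-x)-Y(\Ic^\pm-x)\big|\to0\qquad\text{as $x_2\to\pm\infty$}.
\end{equation}
\end{lem}

\begin{proof}
Under (H1), the union of $\Ic^-\cap\{x_2<-\ell\}$ and $\Ic^+\cap\{x_2>\ell\}$ has the law of $\Ic\cap\{|x_2|>\ell\}$. Given $\Ic$, draw $\Ic'$ from $\Pm$ conditioned to have this union as its restriction to $\{|x_2|>\ell\}$. By uniqueness of conditional laws, the joint law is horizontally invariant. Since $\Pm$ is horizontally ergodic, almost every ergodic component of the joint law still has marginals $\Pm$, and it keeps the almost sure agreement in $\{|x_2|>\ell\}$. We choose such a component.

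Under (H2), translate the Poisson points of the upper half-plane by $-\tau e_1$. The result is a Poisson process with the same law, and we let $\Ic'$ be the associated medium. The pair $(\Ic,\Ic')$ is a horizontally equivariant function of a Poisson process, hence is ergodic, and stabilization gives \eqref{eq:coupling}.

Finally, \eqref{eq:local} follows from \eqref{eq:coupling} for bounded local $Y$, and then for all $Y$ by density.
\end{proof}

Objects associated with $\Ic'$ carry a prime. Let $\eta=\eta(x_2)$ be smooth, with $\eta=0$ for $x_2\le0$ and $\eta=1$ for $x_2\ge1$. We glue the harmonic coordinates of $\Ic^-$ and $\Ic^+$, and compare the result with that of $\Ic'$:
\[\Theta:=(1-\eta)\Phi_1+\eta\big(\Phi_1(\cdot+\tau e_1)-\tau\big),\qquad D:=\Phi_1'-\Theta.\]
Both $\Phi_1'-x_1$ and $\Theta-x_1$ may have unbounded fluctuations. The key fact is that their difference is asymptotically constant.

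\begin{prop}\label{prop:slip}
As $R\uparrow\infty$, we have $\E\fint_{Q_R}\big|D-\fint_{Q_R}D\big|\to0$.
\end{prop}

\subsection{Annealed decay of the projection}
Let $P$ be the orthogonal projection in $\Ld^2(\R^2)^2$ onto the gradients of $\Ic$-admissible functions. For $h\in C^\infty_c(B_1)^2$ and $r\ge1$, set $h_r:=r^{-2}h(\frac\cdot r)$ and
\[k_r:=Ph_r,\qquad\bar k_r:=r^{-2}\partial_i\bar v(\tfrac\cdot r)\nabla\Phi_i,\qquad\text{where }\Div(\ab\nabla\bar v)=\Div h,\quad\nabla\bar v\in\Ld^2.\]
Note that $|\nabla\bar v(x)|\lesssim(1+|x|)^{-2}$. For a random vector field $k$, define
\[\|k\|_R:=\sup_S\int_S\E[|k(y)|^2]^{1/2}\,dy,\]
where $S$ runs over the horizontal strips of height $2R$. The following lemma only uses stationarity and ergodicity. Its first step is an annealed estimate of Delmotte--Deuschel type \cite{DD}, which we prove by adapting the compactness argument of \cite{BGO,CGO} to stiff inclusions.

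\begin{lem}\label{lem:kernel}
For $1\le r\le R$, we have $\|k_r\|_R\lesssim1+\log(R/r)$. For fixed $\delta\in(0,1)$, we have $\|k_{\delta R}-\bar k_{\delta R}\|_R\to0$ as $R\uparrow\infty$.
\end{lem}

\begin{proof}
For $1\le r\le L$, let $K_{r,L}\le1$ be the supremum of $\int_{B_r}|\nabla v|^2$ over all $v$ that are $\Ic$-harmonic in $B_L$ with $\int_{B_L}|\nabla v|^2\le1$.

\step1 Proof that
\begin{equation}\label{eq:K}
\E[K_{r,L}]\lesssim(r/L)^2.
\end{equation}
We may assume $l:=L/4\ge\max\{r,R_0\}$. Let $v$ be $\Ic$-harmonic in $B_{3l}$, and let $\chi$ be the admissible cut-off for $B_{2l}$ in $B_{3l}$. Denote by $\|\cdot\|_{-1}$ the norm dual to $\|\nabla\cdot\|_{\Ld^2}$ on $H^1_0(B_{3l})$. Testing with $\chi^4v$, we get
\[\int|\nabla(\chi^2v)|^2=\int v^2|\nabla\chi^2|^2\lesssim l^{-2}\int\chi^2v^2\le l^{-2}\|v\|_{-1}\|\nabla(\chi^2v)\|_{\Ld^2}.\]
Thus $\int_{B_{2l}}|\nabla v|^2\lesssim l^{-4}\|v\|_{-1}^2$. Let $\{v_n\}_n$ be an orthonormal basis, for the Dirichlet product, of the $\Ic$-harmonic functions in $H^1(B_{3l})$ with zero mean. On a disk, the embeddings $H^1\subset\Ld^2$ and $\Ld^2\subset H^{-1}$ have singular values $O(n^{-1/2})$ by Weyl's law, so their product is Hilbert--Schmidt. By scaling, $\sum_n\|v_n\|_{-1}^2\lesssim l^4$, and therefore $\sum_n\int_{B_{2l}}|\nabla v_n|^2\lesssim1$.

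For $x\in B_l$, we have $B_r(x)\subset B_{2l}$ and $B_{3l}\subset B_L(x)$. Expanding in the basis gives $K_{r,L}(\Ic-x)\le\sum_n\int_{B_r(x)}|\nabla v_n|^2$. Averaging over $x\in B_l$ and using stationarity, we obtain \eqref{eq:K}.

\step2 Conclusion.\\
If $f\in\Ld^2$ vanishes in $B_L$ with $L\ge r$, then $Pf$ is the gradient of a function that is $\Ic$-harmonic in $B_L$. Hence $|\int k_r\cdot f|=|\int h_r\cdot Pf|\lesssim r^{-1}K_{r,L}^{1/2}\|f\|_{\Ld^2}$. By duality and \eqref{eq:K},
\[\int|k_r|^2\lesssim r^{-2},\qquad\E\int_{|y|>L}|k_r|^2\lesssim L^{-2}.\]
The field $\bar k_r$ obeys the same bounds in expectation. Since $|S\cap B_{2L}|\lesssim L\min\{L,R\}$, the annulus $B_{2L}\setminus B_L$ contributes $\lesssim\min\{1,(R/L)^{1/2}\}$ to $\|k_r\|_R$ and to $\|\bar k_r\|_R$, while $B_r$ contributes $\lesssim1$. Summing over $L=2^nr$ proves the first claim.

Now let $r=\delta R$ and $A\ge1/\delta$. The region $|y|>Ar$ contributes $\lesssim(A\delta)^{-1/2}$ to $\|k_r-\bar k_r\|_R$. Lemma~\ref{lem:hom}, with $\e=1/r$ and $w_\e=\Div h$, gives $r^2\int_{B_{Ar}}|k_r-\bar k_r|^2\to0$ almost surely. This quantity is at most $C_A(1+\fint_{B_{Ar}}|\nabla\Phi|^2)$, which is uniformly integrable, so it also tends to $0$ in expectation. The contribution of $B_{Ar}$ thus vanishes as $R\uparrow\infty$, and we let $A\uparrow\infty$.
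\end{proof}

\subsection{Comparison of the harmonic coordinates}
\begin{proof}[Proof of Proposition~\ref{prop:slip}]
Since $\Phi_1(x+\tau e_1)-\Phi_1(x)-\tau=\int_0^\tau(\partial_1\Phi_1(x+ae_1)-1)\,da$, the field $\nabla\Theta$ is horizontally stationary with mean $e_1$. Thus $\nabla D$ is horizontally stationary, and by \eqref{eq:local} and Proposition~\ref{prop:coord}(i),
\begin{equation}\label{eq:D}
\E[\nabla D]=0,\qquad\lim_{|x_2|\uparrow\infty}\E|\nabla D(x)|=0,\qquad\sup_{B_L}|D|=o(L)\ \text{ almost surely}.
\end{equation}

\step1 An equation with a source near the cut.\\
Consider the $\Ic'$-admissible function $\hat D:=\Pi'D=\Phi_1'-\Pi'\Theta$. We also glue the fluxes,
\[\hat q:=(1-\eta)q_1+\eta\,q_1(\cdot+\tau e_1)-(\partial_2\eta)\,e_1\int_0^\tau e_2\cdot q_1(\cdot+ae_1)\,da,\]
where the last term ensures $\Div\hat q=0$. Set $G:=(\hat q-\nabla\Pi'\Theta)\one_{\Oc'}$. As $\Phi_1'$ is $\Ic'$-harmonic, we get
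\begin{equation}\label{eq:G}
\int\nabla\hat D\cdot\nabla\phi=\int G\cdot\nabla\phi\qquad\text{for all $\Ic'$-admissible $\phi\in H^1_c$}.
\end{equation}
Both $G$ and $\hat D-D=\Theta-\Pi'\Theta$ are horizontally stationary, and for some $C=C(\rho)$,
\[\int_{B_1(x)}\big(|G|^2+|\hat D-D|^2\big)\lesssim\int_{B_C(x)}\big(1+|\nabla\Phi_1|^2\big).\]
The left-hand side vanishes if $\pm x_2>C+1$ and $\Ic'=\Ic^\pm$ in $B_C(x)$. Indeed, $\Theta$ is then constant on the nearby inclusions of $\Ic'$, and $\hat q=\nabla\Theta$ outside them. By H\"older's inequality, the moment bound of Proposition~\ref{prop:coord}, and \eqref{eq:coupling}, its expectation decays faster than any power of $|x_2|$. Hence
\[\gamma(x_2):=\E\big[|G(x)|^2+|(\hat D-D)(x)|^2\big]^{1/2}\qquad\text{satisfies}\qquad\gamma\in\Ld^1\cap\Ld^2(\R).\]
For any random field $k=k(y;\Ic)$, the Cauchy--Schwarz inequality in probability and Fubini's theorem now give
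\begin{equation}\label{eq:strip}
\int_{-R}^R\E\Big[\int|k(y;\Ic'-x)|\,|G(x+y)|\,dy\Big]dx_2\le\|\gamma\|_{\Ld^1}\|k\|_R.
\end{equation}
This only uses that $\Ic'-x$ has law $\Pm$. No independence between $k$ and $G$ is needed.

\step2 Proof that, for $h\in C^\infty_c(B_1)^2$, $r\ge1$, and almost all $x$, almost surely,
\begin{equation}\label{eq:rep}
X_r(x):=\int h_r(y)\cdot\nabla\hat D(x+y)\,dy=\int k_r(y;\Ic'-x)\cdot G(x+y)\,dy.
\end{equation}
The last integral converges absolutely by \eqref{eq:strip} and Lemma~\ref{lem:kernel}. In this step, all balls are centered at $x$. Let $\nabla v_L:=P'(G\one_{B_{3L}})$. By \eqref{eq:G}, $\hat D-v_L$ is $\Ic'$-harmonic in $B_{3L}$. From \eqref{eq:cacc} and Poincar\'e's inequality for $v_L$, we get
\[\int_{B_r}|\nabla(\hat D-v_L)|^2\lesssim K_{r,2L}(\Ic'-x)\Big(L^{-2}\int_{B_{3L}}\hat D^2+\int_{B_{3L}}|G|^2\Big).\]
As $L\uparrow\infty$, the first factor is $O(L^{-2})$ in probability, by \eqref{eq:K}. The second is $o(L^2)$ in probability, by \eqref{eq:D} and because $\gamma\in\Ld^2$. Thus $X_r(x)$ is the limit in probability of $\int h_r(\cdot-x)\cdot\nabla v_L$, and \eqref{eq:rep} follows from the symmetry of $P'$.

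\step3 Proof that, for $1\le r\le R$ and for fixed $\delta\in(0,1)$,
\begin{equation}\label{eq:X}
\int_{-R}^R\E|X_r(x)|\,dx_2\lesssim1+\log\frac Rr,\qquad\lim_{R\uparrow\infty}\int_{-R}^R\E|X_{\delta R}(x)|\,dx_2=0.
\end{equation}
These integrals do not depend on $x_1$. The first bound follows from \eqref{eq:strip}, \eqref{eq:rep}, and Lemma~\ref{lem:kernel}. For the second, let $r=\delta R$, and define $\bar X_r$ by the right-hand side of \eqref{eq:rep} with $\bar k_r$ in place of $k_r$. The same three facts give $\int_{-R}^R\E|X_r-\bar X_r|\,dx_2\to0$.

The fields $Z_i:=\nabla\Phi_i'\cdot G$ are horizontally stationary, with $\E|Z_i(y)|\lesssim\gamma(y_2)$, and
\[r\bar X_r(r\xi e_2)=\int_\R\Big(\frac1r\int_\R\partial_i\bar v\big(\tfrac{y_1}r,\tfrac{y_2}r-\xi\big)Z_i(y)\,dy_1\Big)dy_2.\]
For fixed $y_2$ and $\xi$, the weight $\partial_i\bar v(\cdot,\frac{y_2}r-\xi)$ converges in $\Ld^1(\R)$, and its $\Ld^1$ norm is bounded uniformly in all parameters. Since the coupling is ergodic, the mean ergodic theorem in $y_1$ and dominated convergence in $(y_2,\xi)$ yield
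\[\int_{-R}^R\E\big|\bar X_r-\E[\bar X_r]\big|\,dx_2=\int_{-1/\delta}^{1/\delta}r\,\E\big|\bar X_r-\E[\bar X_r]\big|(r\xi e_2)\,d\xi\to0.\]
The same then holds for $X_r$, and it remains to bound its mean. As $\E[\nabla D]=0$,
\[|\E[X_r(x)]|=\Big|\int(\Div h_r)(y)\,\E[(\hat D-D)(x+y)]\,dy\Big|\lesssim r^{-2}\|\gamma\|_{\Ld^1}.\]
This completes the proof of \eqref{eq:X}.

\step4 Conclusion.\\
Fix a mollifier $\psi\in C^\infty_c(B_1)$ and set $\hat D_r(x):=\int\psi(y)\hat D(x+ry)\,dy$. Then $\partial_r\hat D_r$ and $\partial_i\hat D_r$ are of the form $X_r$, with $h(y)=\psi(y)y$ and $h=\psi e_i$, respectively. By \eqref{eq:D}, \eqref{eq:X}, and Poincar\'e's inequality, as $R\uparrow\infty$,
\begin{align*}
\E\fint_{Q_R}|D-\hat D_1|&\lesssim\fint_{Q_{R+1}}\E\big[|\nabla D|+|\hat D-D|\big]\to0,\\
\E\fint_{Q_R}|\hat D_1-\hat D_{\delta R}|&\lesssim\frac1R\int_1^{\delta R}\Big(1+\log\frac Rr\Big)dr\lesssim\delta\Big(1+\log\frac1\delta\Big),\\
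\E\fint_{Q_R}\Big|\hat D_{\delta R}-\fint_{Q_R}\hat D_{\delta R}\Big|&\lesssim\int_{-R}^R\E|\nabla\hat D_{\delta R}|\,dx_2\to0.
\end{align*}
We add these estimates and let $\delta\downarrow0$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem~\ref{th:rand}]
Suppose that $e_1\in\Rc$, and let $m:=m(\cdot\,;\Ic)$ and $m':=m(\cdot\,;\Ic')$ be given by Lemma~\ref{lem:res}(i). Apply \eqref{eq:local} to $Y=m(\tau)$ in the lower half-plane and to $Y=m(0)$ in the upper one. By \eqref{eq:label},
\begin{align*}
\E\big|m'(\Phi_1'(x)+\tau)-m(\Phi_1(x)+\tau)\big|&\to0\qquad\text{as $x_2\to-\infty$},\\
\E\big|m'(\Phi_1'(x))-m(\Phi_1(x+\tau e_1))\big|&\to0\qquad\text{as $x_2\to+\infty$}.
\end{align*}
In both lines, the argument of $m$ equals $\Phi_1'+\tau-D$. With $c_R:=\tau-\fint_{Q_R}D$, set
\[A_-(r):=|m'(r+\tau)-m(r+c_R)|,\qquad A_+(r):=|m'(r)-m(r+c_R)|,\]
and let $Q_R^\pm:=Q_R\cap\{\pm x_2>0\}$. As $m$ is Lipschitz, Proposition~\ref{prop:slip} gives $\E\fint_{Q_R^\pm}A_\pm(\Phi_1')\to0$. Since $A_\pm$ is bounded and $\Jc'$ is stationary and integrable, we also have $\E\fint_{Q_R^\pm}A_\pm(\Phi_1')\Jc'\to0$.

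The function $B(r):=|m'(r+\tau)-m'(r)|$ is at most $A_-(r)+A_+(r)$. By Proposition~\ref{prop:coord}(i), almost surely, for large $R$, the map $\Phi'$ sends $Q_{R/4}$ into $Q_{R/2}$, and the preimage of $Q_{R/2}\cap\{\pm y_2>R/4\}$ lies in $Q_R^\pm$. Changing variables twice by Proposition~\ref{prop:coord}(iii), we obtain
\[\fint_{Q_{R/4}}B(\Phi_1')\Jc'\lesssim\fint_{-R/2}^{R/2}(A_-+A_+)\lesssim\sum_\pm\fint_{Q_R^\pm}A_\pm(\Phi_1')\Jc'.\]
The right-hand side tends to $0$ in probability. By \eqref{eq:label}, $B(\Phi_1')\Jc'$ is a nonnegative stationary field of $\Ic'$, so the ergodic theorem forces it to vanish. Changing variables once more gives $B\equiv0$. Thus $m$ is almost surely $\tau$-periodic. As this holds for all rational $\tau\in(0,1)$, the continuous function $m$ is almost surely constant, a contradiction.

Hence $\Rc=\varnothing$ and $\kappa=0$. In Proposition~\ref{prop:defect} we then have $F=0$, so every limit point is the unique solution of \eqref{eq:hom}. This solution is renormalized, so that $\int w(t)^2=\int(w^\circ)^2+2\int_0^t\!\int gw$. For well-prepared data, \eqref{eq:enst} then gives $\beta=0$, and \eqref{eq:strong} follows.
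\end{proof}

\section{Geometry of the harmonic coordinates}\label{sec:coord}
It remains to prove Proposition~\ref{prop:coord}. The absence of critical points was obtained in \cite[Section~4]{DG}, by approximation from the work of Alessandrini and Nesi \cite{AN}. We also need the connectedness of the level sets, and the following direct argument gives both. From Section~\ref{sec:defect}, it only uses the cut-offs and \eqref{eq:cacc}.

\begin{proof}[Proof of Proposition~\ref{prop:coord}]
The function $\Phi_e$ is harmonic in $\Oc$ and constant on each $C^{1,1}$ boundary component, so it is locally Lipschitz. If $U$ is a connected component of $\{\Phi_e>r\}$, then $v_U:=(\Phi_e-r)\one_U$ is admissible, with $\nabla v_U=\one_U\nabla\Phi_e$.

\step1 Moment bound.\\
Let $f$ be equal, on each square of the unit grid, to the quadratic mean of $|\nabla\Phi|$ on that square. For a ball $B$ of large radius, \eqref{eq:cacc} and the Sobolev--Poincar\'e inequality give
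\[\fint_Bf^2\lesssim\fint_{2B}|\nabla\Phi|^2\lesssim\Big(\fint_{3B}|\nabla\Phi|\Big)^2\lesssim\Big(\fint_{4B}f\Big)^2.\]
For balls of bounded radius, the inequality between the extreme terms holds as well, since any square that meets $B$ fills a fixed fraction of $4B$. Gehring's lemma \cite[Chapter~V]{Gia} then provides a deterministic $p>1$ with $\fint_Bf^{2p}\lesssim(\fint_{4B}f^2)^p$. Letting the radius tend to infinity, the moment bound follows from the ergodic theorem.

\step2 Proof of (i).\\
No component $U$ as above is bounded, as we see by testing the equation with $v_U$. Hence $\pm\Phi_i$ satisfy the maximum principle. The oscillation of $\Phi_i^\e:=\e\Phi_i(\frac\cdot\e)$ on $B_r(x)$ is thus at most $\int_{\partial B_a(x)}|\nabla\Phi_i^\e|$, for almost all $a\in(r,1)$. Integrating in $a$, we get
\[\Big(\operatorname*{osc}_{B_r(x)}\Phi_i^\e\Big)^2\log\frac1r\le2\pi\int_{B_1(x)}|\nabla\Phi_i^\e|^2.\]
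By the ergodic theorem, $\nabla\Phi_i^\e\cvf e_i$ in $\Ld^2_\loc$. The functions $\Phi_i^\e$ are therefore locally equicontinuous. As they vanish at $0$, they converge locally uniformly to $x_i$, which is~(i).

\step3 Proof that $\{\Phi_e>r\}$ is connected for all $e\in\Sp^1$ and $r\in\R$.\\
Let $0<\delta<1$. By~(i), outside a large ball, this set contains the cone $\{e\cdot x>\delta|x|\}$ and avoids the cone $\{e\cdot x<-\delta|x|\}$. All these truncated positive cones lie in a single component. Any other component $U$ thus satisfies $|U\cap B_R|=o(R^2)$. Test the equation with $\chi^2v_U$, where $\chi$ is the admissible cut-off. By H\"older's inequality and the Sobolev inequality for functions that vanish on half of the ball, we get for large $R$
\[\int_{B_{2R}}|\nabla v_U|^2\lesssim R^{-2}\int_{B_{3R}}v_U^2\lesssim\frac{|U\cap B_{3R}|^{1/2}}R\int_{B_{3R}}|\nabla v_U|^2=o(1)\int_{B_{3R}}|\nabla v_U|^2.\]
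The nonzero energy of $v_U$ in $B_R$ would then grow faster than any power of $R$, whereas it is $O(R^2)$. So there is no other component. Replacing $e$ by $-e$, we see that $\{\Phi_e<r\}$ is connected too.

\step4 Proof of (ii) and (iii).\\
Suppose that $\nabla\Phi_e(x_0)=0$ for some $x_0\in\Oc$, and let $r:=\Phi_e(x_0)$. As $\Phi_e$ is harmonic and nonconstant in the connected set $\Oc$, the sign of $\Phi_e-r$ alternates on at least four sectors at $x_0$. By Step~3, we can join two positive sectors inside $\{\Phi_e>r\}$ and close up the path through $x_0$. This gives a Jordan curve in $\{\Phi_e\ge r\}$ that separates two negative sectors, which contradicts the connectedness of $\{\Phi_e<r\}$.

For $r\notin\Phi_e(\overline\Ic)$, the level set is therefore a closed one-dimensional submanifold of $\R^2$, nonempty by~(i). Each of its components separates the plane. If there were two, the complement would have at least three components, again contradicting Step~3. This proves~(ii).

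By~(ii), $\Jc$ does not vanish in $\Oc$, so it has a constant sign there, and it is zero in $\Ic$. By~(i), the locally Lipschitz map $\Phi$ is proper and has degree one. The degree formula gives $\int f(\Phi)\Jc=\int f$, and in particular the sign is positive.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AN} G.~Alessandrini and V.~Nesi. Univalent $\sigma$-harmonic mappings. \emph{Arch. Ration. Mech. Anal.} 158, 2001.
\bibitem{Amb} L.~Ambrosio. Transport equation and Cauchy problem for $BV$ vector fields. \emph{Invent. Math.} 158, 2004.
\bibitem{BGO} P.~Bella, A.~Giunti, and F.~Otto. Quantitative stochastic homogenization: local control of homogenization error through corrector. In \emph{Mathematics and Materials}, IAS/Park City Math. Ser. 23, 2017.
\bibitem{BLM} V.~Bonnaillie-No\"el, C.~Lacave, and N.~Masmoudi. Permeability through a perforated domain for the incompressible 2D Euler equations. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 32, 2015.
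\bibitem{CGO} J.~G. Conlon, A.~Giunti, and F.~Otto. Green's function for elliptic systems: existence and Delmotte--Deuschel bounds. \emph{Calc. Var. Partial Differential Equations} 56, 2017.
\bibitem{DD} T.~Delmotte and J.-D. Deuschel. On estimating the derivatives of symmetric diffusions in stationary random environment, with applications to $\nabla\phi$ interface model. \emph{Probab. Theory Related Fields} 133, 2005.
\bibitem{DG} M.~Duerinckx and A.~Gloria. Homogenization of the 2D Euler system: lakes and porous media. arXiv:2409.01474, 2024.
\bibitem{E} W.~E. Homogenization of linear and nonlinear transport equations. \emph{Comm. Pure Appl. Math.} 45, 1992.
\bibitem{Gal} L.~Galeati. The 2D Euler equations are well-posed for generic initial data in $L^2$. arXiv:2604.14100, 2026.
\bibitem{Gia} M.~Giaquinta. \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}. Princeton University Press, 1983.
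\bibitem{GP} V.~Guillemin and A.~Pollack. \emph{Differential Topology}. Prentice-Hall, 1974.
\bibitem{HLW} M.~Hillairet, C.~Lacave, and D.~Wu. A homogenized limit for the 2-dimensional Euler equations in a perforated domain. \emph{Anal. PDE} 15, 2022.
\bibitem{HX} T.~Y. Hou and X.~Xin. Homogenization of linear transport equations with oscillatory vector fields. \emph{SIAM J. Appl. Math.} 52, 1992.
\bibitem{JKO} V.~V. Jikov, S.~M. Kozlov, and O.~A. Oleinik. \emph{Homogenization of Differential Operators and Integral Functionals}. Springer, 1994.
\bibitem{LaM} C.~Lacave and N.~Masmoudi. Impermeability through a perforated domain for the incompressible two dimensional Euler equations. \emph{Arch. Ration. Mech. Anal.} 221, 2016.
\bibitem{Lions} P.-L. Lions. \emph{Mathematical Topics in Fluid Mechanics, Vol.~1}. Oxford University Press, 1996.
\bibitem{LM} P.-L. Lions and N.~Masmoudi. Homogenization of the Euler system in a 2D porous medium. \emph{J. Math. Pures Appl.} 84, 2005.
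\bibitem{MB} A.~J. Majda and A.~L. Bertozzi. \emph{Vorticity and Incompressible Flow}. Cambridge University Press, 2002.
\bibitem{MP} A.~Mikeli\'c and L.~Paoli. Homogenization of the inviscid incompressible fluid flow through a 2D porous medium. \emph{Proc. Amer. Math. Soc.} 127, 1999.
\bibitem{PS} C.~Pugh and M.~Shub. Ergodic elements of ergodic actions. \emph{Compositio Math.} 23, 1971.
\bibitem{SPY} T.~Schreiber, M.~D. Penrose, and J.~E. Yukich. Gaussian limits for multidimensional random sequential packing at saturation. \emph{Comm. Math. Phys.} 272, 2007.
\bibitem{Tassa} T.~Tassa. Homogenization of two-dimensional linear flows with integral invariance. \emph{SIAM J. Appl. Math.} 57, 1997.
\bibitem{Yud} V.~I. Yudovich. Non-stationary flows of an ideal incompressible fluid. \emph{Zh. Vychisl. Mat. Mat. Fiz.} 3, 1963.
\bibitem{ZP} V.~V. Zhikov and A.~L. Pyatnitskii. Homogenization of random singular structures and random measures. \emph{Izv. Math.} 70, 2006.
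\end{thebibliography}

\end{document}
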